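\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{enumitem}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Online Facility Location with delay: below the logarithmic barrier in doubling metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Online Facility Location with delay in doubling metrics}
\institute{}
\maketitle

\begin{abstract}
We study online \emph{facility location with deadlines or delay}. Clients arrive over time, and each of them is served by a direct delivery from a facility that stays open for a single moment. The best published competitive ratio is $O(\log n)$ on $n$-point metrics, and for related non-metric problems a nearly logarithmic ratio is unavoidable.

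We show that the logarithm can be beaten by a polynomial factor in every metric of bounded doubling dimension, in particular in the Euclidean plane. For uniform opening costs and arbitrary delay functions we give a randomized polynomial-time algorithm with ratio $(\log M)^{2/3+o(1)}$. Here $M$ is the smaller of the number of clients and the ratio of the opening cost to the smallest distance. If a client may be assigned, at its deadline, to any facility opened since its arrival, then the exponent drops to $1/2$.

The main tool is an online algorithm for hitting subtrees within time windows, in which a single purchase takes precautions against many time scales at once.

\keywords{Facility location \and Inventory Routing \and Online algorithms}
\end{abstract}

\section{Introduction}

In the uncapacitated facility location (\textsc{ufl}) problem we choose facilities and connect clients to them, paying for the openings and for the distances. Star inventory routing~\cite{JR,BL} adds time to this picture. Demands have due dates, they are served by direct deliveries, and serving several of them together saves money. Both problems assume that all demands are known in advance.

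We consider the model of Azar and Touitou~\cite{AT19}, in which demands are revealed online and a facility is paid for whenever it is used. In \emph{facility location with delay} (\textsc{fld}) we are given an $n$-point metric $(V,\dist)$ and an opening cost $f$. A client $c$ arrives at a point of $V$ at time $a_c$ and reveals a nondecreasing delay function $w_c$. This function starts at $w_c(a_c)=0$, tends to infinity, and is continuous, except that it may become infinite right after a deadline. At any time the algorithm may open a facility anywhere and connect any waiting clients to it. The facility then disappears. We pay $f$ per opening, and a client connected at time $t$ pays its distance to the facility plus $w_c(t)$.

In the \emph{deadline} variant, $w_c$ is zero until the deadline. This variant has a natural relaxation, which we call \emph{deferred shipping}. Here an opening stocks a depot, and each client is assigned at its deadline to any depot stocked since its arrival. The relaxation does not change the offline optimum.

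We write $N$ for the number of clients, $\delta$ for the smallest nonzero distance, $\Delta=f/\delta$, and $M=\max\{4,\min\{N,\Delta\}\}$. Logarithms are binary, and the adversary is oblivious. A metric has doubling dimension $d$ if every ball can be covered by $2^d$ balls of half its radius.

\subsection{Previous work}

Offline \textsc{ufl} is now well understood. Li~\cite{Li} gave a $1.488$-approximation, which Byrka and Lewandowski~\cite{BL} extended to penalties, concave connection costs and uncapacitated star inventory routing. The hardness threshold $1.463$ of Guha and Khuller~\cite{GK} has recently been attained for \textsc{ufl}, see~\cite{HMM}.

In classical online facility location~\cite{Mey}, clients are connected on arrival and facilities stay open. The optimal ratio is $\Theta(\log N/\log\log N)$, and the lower bound holds already on the line~\cite{Fot}.

For \textsc{fld}, Azar and Touitou gave a randomized $O(\log^2 n)$-competitive algorithm~\cite{AT19}. They later gave a deterministic $O(\log n)$-competitive one, which also handles non-uniform opening costs~\cite{AT20}. Bienkowski et al.~\cite{BBBM} obtained $O(\log N/\log\log N)$ for the special case of linear delays. We know of no better published bound for deadlines or general delays, even in the plane.

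The algorithm of~\cite{AT20} is an instance of a general framework for network design, which pays the optimum once for each of logarithmically many cost scales. Touitou~\cite{Tou} showed that this is nearly optimal in general, by proving a lower bound of $\Omega(\log n/\log\log n)$ for problems such as node-weighted Steiner forest with deadlines. A substantially better algorithm must therefore use the geometry.

\subsection{Subtree hitting with deadlines}

We isolate the role of the geometry in the following problem, called \emph{subtree hitting} (\textsc{sh}). We are given a rooted forest. Its nodes have \emph{levels} in $\{0,\dots,m\}$, strictly increasing from parent to child. Every node counts as its own ancestor and descendant. The forest has \emph{growth} $\beta\in\mathbb N$: for every $k\ge1$, a node of level $i$ has at most $2^{\beta k}$ descendants of level below $i+k$.

A \emph{request} consists of a node and a time window, and is revealed when the window starts. An \emph{opening} at a node $u$ may \emph{serve} any ancestors of $u$, and serving a node completes all requests pending there. Every request must be completed within its window.

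Think of nodes as nested regions of the metric. One facility of the optimum can satisfy $m+1$ nested requests with very different deadlines, and an online algorithm is in danger of paying for each of them separately. We show how to pay for only about $\sqrt m$ of them.

\begin{table}[h]
\centering
\begin{tabular}{r|c|c}
 & \textbf{previous work} & \textbf{our results} \\ \hline
deadlines & $O(\log n)$~\cite{AT20} & $(\log M)^{2/3+o(1)}$ \\ \hline
arbitrary delays & $O(\log n)$~\cite{AT20} & $(\log M)^{2/3+o(1)}$ \\ \hline
deadlines, deferred shipping & $O(\log n)$~\cite{AT20} & $(\log M)^{1/2+o(1)}$ \\
\end{tabular}
\vspace{10pt}
\caption{Competitive ratios for uniform opening costs in doubling metrics}
\label{table:results}
\end{table}

\subsection{Our results}

We prove the following two theorems (see Table~\ref{table:results}). The hidden constants depend only on the doubling dimension, and $N$ need not be known.

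\begin{theorem}\label{thm:main}
On metrics of bounded doubling dimension, \textsc{fld} has a randomized polynomial-time algorithm with competitive ratio $O(\log^{2/3}M\,(\log\log M)^6)$.
\end{theorem}

\begin{theorem}\label{thm:deferred}
On the same metrics, the deadline variant with deferred shipping has such an algorithm with competitive ratio $O(\log^{1/2}M\,(\log\log M)^5)$.
\end{theorem}

If either $N$ or $\Delta$ is polynomial in $n$, then Theorem~\ref{thm:main} improves $O(\log n)$ to $(\log n)^{2/3+o(1)}$. It also shows that on the line and in the plane, \textsc{fld} has a polynomially smaller competitive ratio than classical online facility location. We do not treat general metrics or non-uniform opening costs, and we do not prove that our exponents are optimal.

The proof has three parts.
\begin{enumerate}
\item We give an algorithm for \textsc{sh} that marks regions in which it expects trouble and buys only paths containing many marks. We show that frequent failures force the marks to line up along paths (Sections~\ref{sec:marking} and~\ref{sec:combining}).
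\item We reduce \textsc{fld} to \textsc{sh}, so that serving a node causes only a small connection cost (Section~\ref{sec:reduction}).
\item We balance the parameters for the two variants (Section~\ref{sec:final}).
\end{enumerate}

Several ingredients come from earlier work. Spending geometrically growing budgets on the most urgent requests is due to Azar and Touitou~\cite{AT19,AT20}. Our tokens follow the weight doubling and sampling of Alon et al.~\cite{AAABN}. The coins of the clients follow Meyerson~\cite{Mey}, and the laminar families are a version of the adjacent dyadic systems of Hyt\"onen and Kairema~\cite{HK}.

\section{Marking algorithm for subtree hitting}\label{sec:marking}

We compare the algorithm with a set $\cO$ of \emph{points}, each consisting of a node and a time. The point $(u,\tau)$ \emph{hits} a request if the node of the request is an ancestor of $u$ and its window contains $\tau$. We order simultaneous events as follows: first releases, then points, then deadlines in a fixed order. Thus we may treat all these times as distinct. We assume that $m$ exceeds a sufficiently large constant depending on $\beta$.

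The algorithm has integer parameters $2\le K\le L\le m$, where $K$ is a power of two. We put
\[
\mu=\lceil\log m\rceil,\qquad P=2^{7\mu},\qquad A=7\mu+3,\qquad C=16A\mu,\qquad \lambda=10\mu .
\]
A \emph{$k$-block} is a range of levels of the form $[ik,(i+1)k)$. A \emph{local} opening at $u$ serves the ancestors of $u$ in the $K$-block of $u$. A \emph{global} opening serves all ancestors of $u$. The algorithm acts only when a pending request reaches its deadline. We call this a \emph{failure} and identify the failure with the request. The request is then served at once.

For every $k\in\{2,4,\dots,K\}$ we maintain a separate \emph{system} of marked nodes, initially empty. The following notions refer to one system.
\begin{itemize}
\item A \emph{pool} is a tree of the forest induced by one $k$-block. It has at most $2^{\beta k}$ nodes.
\item The \emph{height} $H(W)$ of a pool $W$ is the largest number of marks on a downward path starting at its root.
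\item The \emph{floor} $h(v)$ of a node is the largest number of marks on a downward path from $v$, counting only marks in $k$-blocks deeper than that of $v$.
\item A \emph{group} is a pair $(W,\eta)$ of a pool and an integer. A request currently belongs to it if its node lies in $W$ and has floor $\eta$.
\item The failures of requests belonging to a group are the \emph{ticks} of this group. They are numbered $1,2,\dots$, and tick $0$ precedes the input.
\end{itemize}
Floors do not increase along downward paths, and $h(v)\le H(W)$ for $v\in W$. While a failure is being processed, groups are determined by the floors just before it. The \emph{lowest nodes} of a set of requests are the nodes that carry one of these requests and have none strictly below. They are pairwise incomparable, and adding a request cannot decrease their number.

\begin{algorithm}[h!]
\caption{Reaction to a failure at node $v$}
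\label{alg:sh}
\begin{enumerate}
\item Let $D(v)$ be the descendants of $v$ in its $K$-block. Let $Z$ be the set of \emph{tokens} placed in $D(v)$ since $v$ was last served. Let $Y$ be the $P$ nodes of $D(v)$ with the earliest pending deadlines, or all nodes of $D(v)$ with pending requests if there are fewer.
\begin{enumerate}[label=(\roman*)]
\item If $|Z|\le P$, then for each token in $Z$ place a new token at the same node. Otherwise call the failure \emph{unlucky}.
\item Place a new token at each node of $Y$.
\end{enumerate}
Tokens are placed one by one. Each of them independently causes a local opening at its node with probability $\lambda/P$.
\item Make a local opening at $v$.
\item In each system $k$, let this failure be tick $t$ of its group.
\begin{enumerate}[label=(\roman*)]
\item For every $s\in\{2\mu,\dots,2\mu+\beta k\}$ such that $2^s$ divides $t$, perform a \emph{batch}. Sort by deadline the pending requests of the group that were released after tick $t-2^s$. Take the longest prefix with at most $2C2^sK/k$ lowest nodes, and mark these nodes.
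\item While some node $u$ has at least $L$ marked ancestors, make a global opening at $u$ and unmark its ancestors.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Consider Algorithm~\ref{alg:sh}. Between failures every path has fewer than $L$ marks in each system, so floors and heights lie in $\{0,\dots,L-1\}$. Let $\Phi$ be the number of failures. Our goal is the following bound.

\begin{theorem}\label{thm:sh}
Fix an instance of \textsc{sh} and a set $\cO$ of points, and let $X$ be the number of requests not hit by $\cO$. Then
\[
\E\,\Phi=O(\log^2m)\cdot\big((L+m/K)\,|\cO|+X\big).
\]
The expected number of local openings is $O(\log m)\,\E\,\Phi$, and the number of global openings is $O((K/L)\log^3m)\,\Phi$.
\end{theorem}

The idea is as follows. The number of marks available below a point of $\cO$ can drop in at most $L$ pools along its path. In every other pool, the height equals the floor of the requests hit by the point. However, a request that is going to fail typically gets a mark below it early in its window, and from then on the height of the pool exceeds its floor. Thus there is little time at which a point of the second kind can appear. The tokens deal with the remaining danger, namely that many such points appear in one burst.

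\subsection{Analysis: openings, floors and tokens}

A \emph{floor change} is a pair of a node and a failure such that the floor of the node differs before and after the failure. Let $\Gamma_k$ be the number of floor changes in system $k$, and let $U$ be the number of unlucky failures.

\begin{lemma}\label{lem:book}
The expected number of local openings is at most $(2\lambda+1)\E\,\Phi$, and there are at most $4\beta C\mu(K/L)\Phi$ global openings. Moreover, $\Gamma_k\le4\Phi/m$ and $\E\,U\le\E\,\Phi/m$.
\end{lemma}
\begin{proof}
A failure places at most $2P$ tokens, which gives the first bound.

For fixed $k$ and $s$ there are at most $\Phi/2^s$ batches, and they place at most $2C(K/k)\Phi$ marks. There are at most $2\beta k$ values of $s$ and at most $\mu$ systems. Each global opening removes at least $L$ marks, which gives the second bound.

A system has at most $2\Phi/4^\mu\le2\Phi/m^2$ batches. A batch marks incomparable nodes of one pool. Hence it raises floors by at most one, and only at the at most $m$ strict ancestors of the root of the pool. Floors are nonnegative integers starting at zero, so $\Gamma_k\le2m\cdot2\Phi/m^2$.

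Finally, cut the history of each node $v$ into periods at the moments when $v$ is served. At most $2PK\Phi$ periods, over all $v$, see a token placed in $D(v)$. A period ending in an unlucky failure sees $P$ such tokens, none of which causes an opening. Conditioned on the history up to the placement of the first token, this has probability at most $(1-\lambda/P)^P\le e^{-\lambda}$. Thus $\E\,U\le2PKe^{-\lambda}\,\E\,\Phi\le\E\,\Phi/m$.
\qed\end{proof}

Assign each failure that is hit by $\cO$ to one point hitting it. All failures of a point $o=(u,\tau)$ are released before $\tau$ and occur after $\tau$ at ancestors of $u$. By Step~2, the successive failures of $o$ within one $K$-block occur at strictly deeper and deeper nodes. We write $d(g)$ for the deadline of a request $g$.

\begin{lemma}\label{lem:tokens}
Let $f_1,\dots,f_A$ be failures of one point in one $K$-block, in the order of time, and suppose that none of them is unlucky. Then at least $P$ descendants of the node of $f_1$ are served during $[d(f_1),d(f_A)]$.
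\end{lemma}
\begin{proof}
Let $v_i$ be the node of $f_i$. Suppose that $v_A\in Y$ at the failure $f_1$, so that a token is placed at $v_A$. For $i\ge2$, the node $v_i$ is not served between the time of the point and $d(f_i)$. Hence all tokens placed at $v_A$ from $f_1$ on belong to $Z$ at the failure $f_i$. Each of $f_2,\dots,f_{A-1}$ doubles their number. So $|Z|\ge2^{A-2}>P$ at $f_A$, which is a contradiction.

Therefore $v_A\notin Y$ at $f_1$. Then $Y$ consists of $P$ nodes with pending deadlines before $d(f_A)$, and each of them is served by its deadline.
\qed\end{proof}

\subsection{Bounding the heavy pairs}

Throughout this subsection we fix a system $k$ and all random choices. A request is \emph{steady} if the floor of its node is constant from its release until just before its deadline. Failures at the same node have disjoint windows, so at most $\Gamma_k$ failures are not steady.

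Let $g$ be a steady failure in the group $(W,\eta)$. Its \emph{age} is the number of ticks of this group in its window, including $g$ itself. We call $g$ \emph{long} if $\age(g)\ge C4^\mu$. For a long $g$ put
\[
s(g)=\min\{\lfloor\log(\age(g)/C)\rfloor,\ 2\mu+\beta k\},
\]
and let $t(g)$ be the first tick in its window whose number is divisible by $2^{s(g)}$. This tick is among the first $\age(g)/C$ ticks of the window, and $g$ takes part in the batch for $s(g)$ at $t(g)$. If $g$ is not in the chosen prefix, we call it \emph{crowded}.

\begin{lemma}\label{lem:block}
If $g$ is long and not crowded, then $H(W)>\eta$ at all times between the failure $t(g)$ and the failure $g$.
\end{lemma}
\begin{proof}
The batch marks a descendant $e\in W$ of the node of $g$ with floor $\eta$. Marks at or below $e$ can only be removed by a global opening at a descendant of $e$. Such an opening would complete $g$, so none happens before $d(g)$. Hence $e$ stays marked and $h(e)\ge\eta$.
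\qed\end{proof}

\begin{lemma}\label{lem:crowded}
There are at most $4(L+m/K)|\cO|+8\Gamma_k+4X$ crowded failures.
\end{lemma}
\begin{proof}
We define three kinds of \emph{witnesses} of a group $(W,\eta)$, each with a time:
\begin{enumerate}[label=(\roman*)]
\item a point $(u,\tau)\in\cO$ such that some ancestor of $u$ lies in $W$ and has floor $\eta$ at time $\tau$;
\item a floor change to or from $\eta$ at a node of $W$;
\item a steady request of the group that is not hit by $\cO$, timed at its deadline.
\end{enumerate}
Along the ancestors of $u$, the pool changes at most $m/k$ times and the floor changes fewer than $L$ times. Thus the total number of witnesses, summed over all groups, is at most
\begin{equation}\label{eq:witnesses}
(m/k+L)|\cO|+2\Gamma_k+X .
\end{equation}

Let $g$ be a crowded failure of $(W,\eta)$, and let $s=s(g)$. For $s=2\mu+\beta k$ the bound on the number of lowest nodes exceeds $|W|$. So $s$ is smaller, and $\age(g)<2C2^s$. Let $I_g$ be the time interval from just after tick $t(g)-2^s$ to $d(g)$. It contains at most $2\,\age(g)$ ticks, one of which is $g$.

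The prefix of the batch that ends with $g$ has more than $2C2^sK/k>\age(g)K/k$ lowest nodes. Choose a request of this prefix at each of them. Its window lies in $I_g$. If it is not steady, then its window contains a witness of kind (ii) at its node. If it is steady, then either it is hit by a witness of kind (i), or it is itself a witness of kind (iii). These witnesses are distinct, because the nodes are incomparable. Hence the number of ticks in $I_g$ is at most $2k/K$ times the number of witnesses in $I_g$.

Among the intervals $I_g$ of the group, take a minimal subfamily with the same union. It covers every moment at most twice. So the group has at most $4k/K$ crowded failures per witness. The lemma follows from~\eqref{eq:witnesses} and $k\le K$.
\qed\end{proof}

A pair $(o,W)$ of a point and a pool is \emph{heavy} if $o$ has at least $A$ failures in $W$. Let $B_k$ be the number of heavy pairs. Let $S$ be the number of \emph{services}, that is, pairs of an opening and a node served by it.

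\begin{lemma}\label{lem:heavy}
We have
\[
B_k\le5(L+m/K)|\cO|+4X+9\Gamma_k+U+\frac{2\Phi}{C}+\frac{4m^2C4^\mu}{P}\,S .
\]
\end{lemma}
\begin{proof}
For a heavy pair $(o,W)$, let $\tau$ be the time of $o$. Let $f$ and $g$ be the first and the $A$-th failure of $o$ in $W$, and let $v$ be the node of $g$. Each of $f$ and $g$ determines the pair. Call the pair \emph{flat} if $H(W)=h(v)$ at time $\tau$.

\textbf{Step 1 --- discarding pairs.}
If $(o,W')$ is a heavy pair in a deeper block, then the root of $W'$ is a descendant of $v$, so $h(v)\ge H(W')$ at time $\tau$. Consequently, the heights at time $\tau$ of the non-flat pairs of $o$ strictly decrease with depth. There are thus at most $L|\cO|$ non-flat pairs, and we discard them. We also discard the pairs in which $f$ or $g$ is not steady, $g$ is crowded, or one of the first $A$ failures is unlucky. By Lemma~\ref{lem:crowded}, the first four terms of the claimed bound account for all discarded pairs.

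Consider a remaining pair, and let $\eta$ be the value of $H(W)$ at time $\tau$. The floor of the node of $f$ lies between $h(v)$ and $H(W)$, so both $f$ and $g$ are ticks of the group $(W,\eta)$. By Lemma~\ref{lem:tokens}, there are $P$ services at descendants of the node of $f$ during $[d(f),d(g)]$. We call them the services \emph{of the pair}. Given a service, there are at most $(m+1)L$ choices for the node of $f$ and for $\eta$, and these determine the group.

\textbf{Step 2 --- pairs in which $g$ is not long.}
A service of such a pair lies in the window of $g$. So $g$ is one of the next $C4^\mu$ ticks of the group. Hence each service belongs to at most $(m+1)LC4^\mu$ such pairs.

\textbf{Step 3 --- pairs in which $g$ is long.}
Partition the ticks of each group $(W,\eta)$ into \emph{runs}, by cutting at every moment between failures at which $H(W)\le\eta$. By Lemma~\ref{lem:block}, all ticks from $t(g)$ to $g$ lie in one run $R$. In particular $|R|\ge\age(g)/2$. The time $\tau$ is a cutting moment and precedes $d(g)$, so it precedes the whole run $R$. There are two cases.

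If $f\notin R$, then $f$ lies in the window of $g$ before $R$. This part of the window contains at most $\age(g)/C\le2|R|/C$ ticks. So $f$ is one of the last $2|R|/C$ ticks before $R$. The runs of all groups partition the failures, hence there are at most $2\Phi/C$ such pairs.

If $f\in R$, then every service of the pair lies in the time span of $R$. The service and the group therefore determine $R$. Moreover, $f$ was released before $R$ began. At a given node, at most one failure in $R$ has this property, because the first one completes all requests pending there. Hence each service belongs to at most $(m+1)L$ such pairs.

The pairs of Step~2 and of the last case have $P$ services each. Their number is at most $(m+1)L(C4^\mu+1)S/P$, which is bounded by the last term of the claim.
\qed\end{proof}

\section{Combining the block lengths}\label{sec:combining}

\begin{proof}[of Theorem~\ref{thm:sh}]
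The bounds on the openings follow from Lemma~\ref{lem:book}. To bound $\Phi$, fix a point $o$. The $k$-blocks for $k=1,2,4,\dots,K$ form at most $m/K+1$ binary trees under inclusion. Call a block heavy if it contains at least $A$ failures of $o$. No $1$-block is heavy. The failures of $o$ in one block lie on a path, and hence in one pool, so heavy blocks correspond to heavy pairs.

Each failure of $o$ lies in a maximal block that is not heavy. Such a block is either a $K$-block or one of the two halves of a heavy block. Summing over all points, we get
\begin{equation}\label{eq:phi}
\Phi\le X+A(m/K+1)|\cO|+2A\sum_kB_k .
\end{equation}

An opening serves at most $m+1$ nodes, so $\E\,S=O(m\log^3m)\,\E\,\Phi$ by Lemma~\ref{lem:book}. We also have $C4^\mu=O(m^2\log^2m)$ and $P\ge m^7$. Lemmas~\ref{lem:book} and~\ref{lem:heavy} now give
\[
\E\,B_k\le5(L+m/K)|\cO|+4X+\big(2/C+O(1/m)\big)\E\,\Phi .
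\]
There are at most $\mu$ systems, and $C=16A\mu$. After substituting into~\eqref{eq:phi}, the coefficient of $\E\,\Phi$ on the right is $1/4+O(A\mu/m)\le1/2$. Since $\Phi$ is bounded by the number of requests, we can rearrange. The theorem follows from $A\mu=O(\log^2m)$.
\qed\end{proof}

\section{Solving FLD with the algorithm for subtree hitting}\label{sec:reduction}

Scale all costs so that $f=1$. Fix a parameter $b\in(0,1]$, and assume for now that
\begin{equation}\label{eq:m}
N\le2^m\qquad\text{or}\qquad\Delta\le2^m .
\end{equation}
For $i=0,\dots,m$ let $r_i=b\,8^{-i}$. The \emph{$i$-deadline} $d_i(c)$ of a client is the last time at which $w_c\le r_i$. Equal deadlines are ordered by the arrival of their clients, and for one client deeper levels come first. Thus $d_i(c)$ decreases with $i$.

Fix an optimal solution. Let $F^*$ be its number of openings, and let $\alpha_c$ be the distance plus the delay that it pays for $c$. Then $\opt=F^*+\sum_c\alpha_c$.

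\subsection{Cells and the forest}

For each $i$ choose a maximal set of \emph{centers} at pairwise distances greater than $r_i$, and assign every point of $V$ to a nearest center. The \emph{cell} $(i,y)$ consists of the points assigned to $y$, and it lies in the ball $B(y,r_i)$. By the doubling property, a cell of level $i$ meets $O(1)$ cells of level $i+1$. Also, every point is within distance $2r_i$ of $O(1)$ centers of level $i$. Color the cells greedily with $O(1)$ colors, so that centers of the same level and color are more than $6r_i$ apart.

We define sets $Q(i,y)$ for $i=m,m-1,\dots,0$. The set $Q(i,y)$ is the union of $B(y,2r_i)$ and of all sets $Q(j,y')$ of the same color with $j>i$ that meet this ball. By induction the added sets have diameter at most $6r_{i+1}<r_i$, so
\[
B(y,2r_i)\subseteq Q(i,y)\subseteq B(y,3r_i).
\]
Sets of the same level and color are therefore disjoint.

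Within one color, a deeper set $Q'$ that meets $Q(i,y)$ is contained in it. This is clear if $Q'$ meets the ball. Otherwise $Q'$ meets an added set, and by induction the two are nested. It cannot contain that set, since it would then meet the ball, so it is contained in it.

Hence the cells of each color form a forest, in which the ancestors of a cell are the cells of lower or equal level whose sets contain its set. Our instance of \textsc{sh} uses the disjoint union of these forests. It has growth $\beta=O(1)$ by the doubling property. An opening at a node is realized by opening a facility at its center. If this opening serves a cell of level $i$, then the facility is within distance $4r_i$ of all points of that cell.

\subsection{The algorithm}

Let $\gamma=\ln(m+2)$, $\theta_0=1$, and $\theta_i=\lceil\gamma b/r_i\rceil$ for $i\ge1$. The services of a cell divide its history into \emph{periods}. The clients \emph{of a period} are those arriving in the cell during that period, whether or not they are still waiting.

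A waiting client $c$ is \emph{protected at level $i$} if the current period of its level-$i$ cell has at least $\theta_i$ clients with $i$-deadline at most $d_i(c)$. Let $\ell(c)$ be the largest level at which $c$ has been protected so far. Every client protects itself at level $0$ when it arrives.

\begin{algorithm}[h!]
\caption{Online algorithm for \textsc{fld}}
\label{alg:fld}
\begin{enumerate}
\item When a client $c$ arrives, flip an independent coin for each level $i$. With probability $r_i/b$, give Algorithm~\ref{alg:sh} a request at the level-$i$ cell of $c$, with window $[a_c,d_i(c)]$. Perform all openings and services of Algorithm~\ref{alg:sh}.
\item (\emph{Emergency}) Suppose that the $\theta_i$-th $i$-deadline among the clients of the current period of a level-$i$ cell is reached, and Algorithm~\ref{alg:sh} does not serve the cell at this event. Then open a facility at the center and serve the cell. Algorithm~\ref{alg:sh} is not informed.
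\item Whenever a cell of level $i$ is served, connect all its waiting clients with $\ell(c)\le i$ to the serving facility.
\item (\emph{Flush}) The \emph{small delay} of a client is the minimum of its delay and $r_m$. Whenever the small delays of the clients waiting at one point sum to $1$, open a facility there and connect them. This does not end any period.
\end{enumerate}
\end{algorithm}

Consider Algorithm~\ref{alg:fld}. If $c$ is protected at level $i$, then by Step~2 the current period of its level-$i$ cell ends by time $d_i(c)$. Apply this to the final value of $\ell(c)$. We see that a client that is ever protected at level $i$ is connected by time $d_i(c)$. In particular, every client is connected by time $d_0(c)$, and the solution is feasible.

\subsection{Analysis}

\begin{lemma}\label{lem:failures}
$\E\,\Phi=O(\log^2m)\,(L+m/K+1/b)\,\opt$.
\end{lemma}
\begin{proof}
Suppose that the optimum opens a facility at $z$ at time $\tau$. For each color, put into $\cO$ the point $(u,\tau)$, where $u$ is the deepest node of this color whose set contains $z$, if there is one. Then $|\cO|=O(F^*)$.

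If $\alpha_c\le r_i$, then the facility serving $c$ is opened during $[a_c,d_i(c)]$, within distance $2r_i$ of the center of the level-$i$ cell of $c$. So a level-$i$ request of $c$ is hit. Hence
\[
\E\,X\le\sum_c\ \sum_{i:\,r_i<\alpha_c}\frac{r_i}{b}\le\frac{8}{7b}\sum_c\alpha_c .
\]
The requests depend only on the input and on the coins of Step~1. We condition on these coins and apply Theorem~\ref{thm:sh}.
\qed\end{proof}

\begin{lemma}\label{lem:emergency}
The expected number of emergencies is at most the expected number of openings of Algorithm~\ref{alg:sh}.
\end{lemma}
\begin{proof}
Consider a period of a level-$i$ cell, and condition on the history up to its start. Call the period \emph{full} if, in the whole input, at least $\theta_i$ clients arrive in the cell after its start. Only a full period can end in an emergency, and every full period ends with a service.

For a full period, take the $\theta_i$ of these clients with the earliest $i$-deadlines. This set is determined by the start of the period, and its coins have not been flipped yet. If the period ends in an emergency, then these are exactly the clients whose deadlines caused it. None of them has a level-$i$ request, since otherwise Algorithm~\ref{alg:sh} would have served the cell. This has probability $(1-r_i/b)^{\theta_i}\le1/(m+2)$.

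So the number $J$ of emergencies satisfies $\E\,J\le(\E\,S+\E\,J)/(m+2)$, where $S$ counts the services of Algorithm~\ref{alg:sh}. Thus $\E\,J\le\E\,S/(m+1)$, and each opening makes at most $m+1$ services.
\qed\end{proof}

\begin{lemma}\label{lem:service}
A service of a cell of level $i<m$ connects $O(\gamma b/r_i)$ clients. Their distances and small delays sum to $O(\gamma b)$.
\end{lemma}
\begin{proof}
Consider a cell $u$ of level $i+1$ and its waiting clients with $\ell(c)\le i$. All of them belong to the current period of $u$, since a service of $u$ would have connected them. There are fewer than $\theta_{i+1}$ of them, since otherwise the one with the latest $(i+1)$-deadline would be protected at level $i+1$. The served cell meets $O(1)$ cells $u$. Each connected client has distance at most $4r_i$ and small delay at most $r_i$.
\qed\end{proof}

We say that $c$ is \emph{late at level $j$} if its level-$j$ cell is not served during $[a_c,d_j(c)]$. No client is late at level $0$.

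\begin{lemma}\label{lem:late}
$\displaystyle\sum_c\ \sum_{j:\,c\text{ is late at level }j}r_j=O(1+\gamma bm)\,\opt$.
\end{lemma}
\begin{proof}
If $c$ is late at level $j$, then $[a_c,d_j(c)]$ lies in one period of its level-$j$ cell. By Step~2, such a period has at most $\theta_j-1\le\gamma b/r_j$ clients that are late at level $j$. They contribute at most $\gamma b$.

There are $O(m)F^*$ periods, over all cells and levels $j$, during which the optimum opens a facility within distance $2r_j$ of the center. In any other period a late client has $\alpha_c>r_j$. Finally, $\sum_{j:\,r_j<\alpha_c}r_j\le8\alpha_c/7$.
\qed\end{proof}

\begin{lemma}\label{lem:bottom}
The flushes, together with the distances and small delays of the clients connected by flushes or by level-$m$ services, cost $O(\opt)$ plus $O(1)$ per level-$m$ service.
\end{lemma}
\begin{proof}
We use~\eqref{eq:m}. If $N\le2^m$, then $Nr_m<1$. So there are no flushes, and the cost in question is at most $5Nr_m=O(\opt)$.

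If $\Delta\le2^m$, then $r_m<\delta$. The cells of level $m$ are single points and are leaves of the forest, so all distances in question are zero. By Step~4, the small delays at one level-$m$ service sum to at most $1$. A flush costs $2$, including the small delays.

It remains to count the flushes. The clients of a flush at $y$ arrived after the previous flush at $y$. If the optimum opens a facility at $y$ between the two flushes, we charge the flush to this opening. Otherwise it connects each of these clients either later or at distance at least $\delta$. It then pays at least $1$ for them in total. Hence there are at most $\opt$ flushes.
\qed\end{proof}

\section{Competitive algorithms for both variants}\label{sec:final}

\begin{proof}[of Theorem~\ref{thm:main}]
First assume~\eqref{eq:m}, and choose
\[
K=2^{\lceil(\log m)/3\rceil},\qquad L=\lceil m^{2/3}\rceil,\qquad b=m^{-2/3}.
\]
By Lemma~\ref{lem:failures}, $\E\,\Phi=O(m^{2/3}\log^2m)\,\opt$.

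We charge the distances and small delays of Lemmas~\ref{lem:service} and~\ref{lem:bottom} to the openings. An opening serves at most one cell of level $m$. A local opening or an emergency makes at most $K$ services, and so costs $O(1+\gamma bK)=O(1)$. A global opening costs $O(1+\gamma bm)=O(m^{1/3}\log m)$. Since $K/L=O(m^{-1/3})$, Theorem~\ref{thm:sh} and Lemma~\ref{lem:emergency} bound the expected total of these costs by $O(\log^4m)\,\E\,\Phi$.

Apart from the $O(\opt)$ of Lemma~\ref{lem:bottom}, only the delays exceeding $r_m$ remain. For a client $c$ with such a delay, let $j$ be the smallest level such that the delay exceeds $r_j$. Then $j\ge1$, and the delay is at most $8r_j$. The client waits beyond $d_j(c)$, so it is never protected at a level $j$ or deeper. Any service of its level-$j$ cell would therefore connect it, which means that it is late at level $j$. By Lemma~\ref{lem:late}, these delays sum to $O(m^{1/3}\log m)\,\opt$. Altogether the competitive ratio is $O(m^{2/3}\log^6m)$.

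To remove assumption~\eqref{eq:m}, run independent copies of the algorithm with $m=m_0,2m_0,4m_0,\dots$, where $m_0$ is a sufficiently large constant. The copy with parameter $m$ receives the next $2^m$ clients, or all remaining clients if $2^m\ge\Delta$. Every copy satisfies~\eqref{eq:m} and has an optimum of at most $\opt$. The last parameter used is $O(\log M)$, and the ratios of the copies sum to within a constant factor of the last one. The forest has at most $(m+1)n$ nodes and $P$ is polynomial in $m$, so the algorithm runs in polynomial time.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:deferred}]
Assume~\eqref{eq:m} and choose $K=L=2^{\lceil(\log m)/2\rceil}$ and $b=m^{-1/2}$. We open the same facilities as Algorithm~\ref{alg:fld} but ignore its connections. Instead, at its deadline each client is assigned to the nearest facility opened in its window. All delays are zero, so there are no flushes. By Theorem~\ref{thm:sh} and Lemmas~\ref{lem:failures} and~\ref{lem:emergency}, the expected number of openings is $O(\sqrt m\log^5m)\,\opt$.

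All $i$-deadlines of a client coincide with its deadline. If $j$ is the smallest level at which $c$ is late, then $j\ge1$ and the level-$(j-1)$ cell of $c$ is served in its window. So $c$ pays at most $4r_{j-1}=32r_j$. By Lemma~\ref{lem:late}, these payments sum to $O(\sqrt m\log m)\,\opt$. A client that is late at no level pays at most $4r_m$, and it pays nothing if $\Delta\le2^m$. By~\eqref{eq:m}, such clients cost $O(\opt)$ in total. We remove assumption~\eqref{eq:m} as in the previous proof.
\qed\end{proof}

\end{document}
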